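\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{assU}{Assumption U}
\newtheorem*{assN}{Assumption N}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
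\newcommand{\tW}{\widetilde{W}}
\newcommand{\tth}{\widetilde{\vartheta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Optimal arbitrage under model uncertainty, by way of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fernholz and Karatzas identified the least relative capital needed to match an equity market, under every model in a Knightian family, with the largest probability that an auxiliary controlled process remains in the positive orthant. We give an elementary proof of this identity and of the existence of an optimal investment rule. A backward recursion for a random walk yields, after mollification, smooth supersolutions of the Hamilton--Jacobi--Bellman equation. Convex combinations of these converge locally uniformly to the value function. Their gradients then converge under all models at once, and the limit generates an optimal rule, which is Markovian. We also show that the theorem needs a non-explosion hypothesis, and determine the weakest one.
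\end{abstract}

\section{Introduction}

Suppose that the capitalizations $\fX(t)=(X_1(t),\dots,X_n(t))'$ of $n$ assets move in the orthant $\cO:=(0,\infty)^n$. Their relative risk $\vartheta(t)$ and covariance $\alpha(t)$ may depend on the whole past, and all that is known about them is that
\begin{equation}\label{constraint}
(\vartheta(t),\alpha(t))\in\cK(\fX(t)).
\end{equation}
Here each $\cK(y)$ is a given nonempty, compact, convex subset of $\R^n\times\mathbb{S}^n$, and $\mathbb{S}^n$ is the set of symmetric positive definite matrices. We write $\cA(y)$ for the projection of $\cK(y)$ on $\mathbb{S}^n$.

With what fraction $\fu(T,x)$ of the market's initial value must an investor start, if $\fX(0)=x$ and she is to be worth at least as much as the market at time $T$, whichever model is in force? Is there an investment rule that succeeds from exactly this fraction?

The main result of Fernholz and Karatzas (2011), their Theorem~1, answers both questions; we refer to that paper as [FK]. Let $\Phi(T,x)$ be the largest deflated value of the market over all models. Let $Q(T,x)$ be the largest probability of remaining in $\cO$ until time $T$ for the controlled process with maximal generator
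\begin{equation}\label{Lhat}
\hL f(y):=\max_{a\in\cA(y)}\sum_{i,j}y_iy_ja_{ij}\Big(\frac12D^2_{ij}f(y)+\frac{D_if(y)}{y_1+\dots+y_n}\Big).
\end{equation}
If $Q$ is continuous, then under suitable conditions on the sets $\cK(y)$ we have $\fu=\Phi=Q$, and an optimal rule exists.

We prove this through the cycle $Q\le\Phi\le\fu\le Q$. The first two inequalities take a few lines each. The third, with attainment, rests on two facts. First, $Q$ is a locally uniform limit of smooth solutions of the partial differential inequality (PDI) $\partial U/\partial\tau\ge\hL U$. Second, when such solutions converge fast, so do their gradients, under every model. The tools are Taylor's formula, weak convergence of random walks, Mazur's lemma and basic stochastic calculus. The argument uses no continuous-time dynamic programming, analytic sets, F\"ollmer measure, optional decomposition or PDE theory, and no result of [FK].

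Two points of formulation need to be stated at the outset.
\begin{itemize}
\item In [FK] it is inferred from their Assumption~C that the models built from the auxiliary process never leave $\cO$. This does not follow: Section~\ref{sec:exist} gives an example which meets all the printed hypotheses and has no admissible model. We therefore state the inferred property as Assumption~N. In Section~\ref{sec:exist} we show that, for Borel families, it can be replaced by the mere existence of admissible models, which is also necessary.
\item We require the integrability condition on investment rules almost surely under each model, whereas [FK] states it path by path. The function $\fu$ is the same under both conventions, but the optimal rule is guaranteed to meet the second only after a null set is adjoined to the filtration (Remark~\ref{rem:path}).
\end{itemize}

\medskip\noindent\textit{Relation to earlier work}: The problem, the change of num\'eraire in Section~\ref{sec:model}, Proposition~\ref{prop:lower} and the form of the optimal rule come from [FK] and Fernholz and Karatzas (2010). The proof in [FK] passes through the F\"ollmer exit measure and a dynamic programming principle quoted from the literature. It then appeals to a mollification within the class of supersolutions, which is not constructed, and it does not exhibit an optimal rule. Wang (2015) obtains $\fu=\Phi$ for continuous $\Phi$ in the course of a viscosity characterization. Biagini, Bouchard, Kardaras and Nutz (2017), following Neufeld and Nutz (2013), prove a much more general superhedging duality with attainment. They use analytic sets, dynamic programming over measures with a lifetime, and a decomposition of the value process that is aggregated over all models.

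Closest in method is Bouchard and Nutz (2016), where smooth supersolutions take the place of measurable selection. That work assumes Lipschitz coefficients and a comparison principle, and yields almost optimal strategies. Describing a value function by smooth supersolutions goes back at least to Fleming and Vermes (1989). The device in Lemma~\ref{lem:smooth} is the ``shaking of the coefficients'' of Krylov (2000); see also Barles and Jakobsen (2002). Lemma~\ref{lem:limit} follows the Markov chain method of Stroock and Varadhan (1979) and Kushner and Dupuis (2001), used for robust pricing by Criens (2024), and identifies the limit as in Krylov (2002). Estimates like (\ref{energy}) appear in Barlow and Protter (1990) and, for this purpose, in Soner, Touzi and Zhang (2011). What we add is the combination of these ideas, and in particular the use of Mazur's lemma to obtain uniform approximation when the coefficients are only semicontinuous.

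\medskip\noindent\textit{Preview}: Section~\ref{sec:model} describes the market. Sections~\ref{sec:arb} and~\ref{sec:cont} prove $\Phi\le\fu$ and $Q\le\Phi$. Section~\ref{sec:pdi} builds the supersolutions, and Section~\ref{sec:rule} builds the optimal rule and completes the proof. Section~\ref{sec:exist}, on which nothing earlier depends, examines the non-explosion hypothesis.

\section{An equity market with uncertain coefficients}\label{sec:model}

Let $\cO\cup\{\Delta\}$ be the one-point compactification of $\cO$, and $\Omega$ the space of continuous paths in it. Let $\fX$ be the coordinate process and $\{\mathcal F(t)\}$ its right-continuous filtration. A \textit{functional} is a progressively measurable process on $\Omega$. For $m\ge2$ put $K_m:=[1/m,m]^n$, and let $\cT_m$ be the first time at which $\fX$ is outside the interior of $K_m$. These times increase to the hitting time $\cT$ of $\Delta$, and $\{\cT>t\}=\bigcup_m\{\cT_m>t\}$. Functions in $C_c^\infty(\cO)$ are extended by zero, both to $\Delta$ and to $\R^n$.

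The following condition is in force throughout.

\begin{assU}
For every symmetric matrix $S$, the map $y\mapsto\max_{a\in\cA(y)}\sum_{i,j}y_iy_ja_{ij}S_{ij}$ is upper semicontinuous on $\cO$.
\end{assU}

This is the semicontinuity condition of [FK, Section~2.2], taken without first-order term and only at interior points. We shall not need the growth conditions of [FK].

\subsection{Admissible systems and investment rules}

An \textit{admissible system} $\cM\in\fM(x)$ consists of a probability $\PP$ with $\PP(\fX(0)=x,\ \cT=\infty)=1$, and of functionals $\vartheta,\alpha$ that satisfy (\ref{constraint}) and $\int_0^t(\|\vartheta\|^2+\Tr\alpha)\dd s<\infty$ for $t<\cT$, such that
\begin{equation}\label{sde}
\mathrm{d}\fX=\diag(\fX)\,\sigma\,(\vartheta\dd t+\mathrm{d}W),\qquad\sigma:=\sqrt\alpha,
\end{equation}
for a $\PP$-Brownian motion $W$. An \textit{investment rule} is an $\R^n$-valued functional $\Pi$ with
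\begin{equation}\label{integr}
\int_0^T\big(|\Pi'\sigma\vartheta|+\Pi'\alpha\Pi\big)\dd t<\infty\qquad\text{for all }T<\infty,
\end{equation}
almost surely under every admissible system. The wealth $Z=Z^{v,\Pi}$ solves $\mathrm{d}Z/Z=\sum_i\Pi_i\dd X_i/X_i$ with $Z(0)=v>0$.

\subsection{The market as num\'eraire}

Write $X:=X_1+\dots+X_n$ and $\mu:=\fX/X$, and put
\[
\tth:=\vartheta-\sigma'\mu,\qquad\tW:=W+\int_0^\cdot\tth\dd t,\qquad L:=\exp\Big\{-\int_0^\cdot\vartheta'\dd W-\frac12\int_0^\cdot\|\vartheta\|^2\dd t\Big\}.
\]
Then (\ref{sde}) and It\^o's formula give
\begin{gather}
\mathrm{d}\fX=\diag(\fX)\,(\alpha\mu\dd t+\sigma\dd\tW),\label{aux}\\
\mathrm{d}(Z/X)=(Z/X)\,(\Pi-\mu)'\sigma\dd\tW,\label{rel}\\
\Lambda:=\frac{X(0)}{LX}=\exp\Big\{\int_0^\cdot\tth'\dd\tW-\frac12\int_0^\cdot\|\tth\|^2\dd t\Big\}.\label{Lambda}
\end{gather}

\section{Outperforming the market}\label{sec:arb}

The \textit{arbitrage function} is
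\begin{equation}\label{u}
\fu(T,x):=\inf\big\{r>0:\ \exists\,\Pi\text{ with }Z^{rX(0),\Pi}(T)\ge X(T)\text{ a.s.\ under every }\cM\in\fM(x)\big\}.
\end{equation}
We compare it with
\[
\Phi(T,x):=\sup_{\cM\in\fM(x)}\fu_\cM(T,x),\qquad\fu_\cM(T,x):=\frac{\E^\PP[L(T)X(T)]}{X(0)}=\E^\PP\Big[\frac1{\Lambda(T)}\Big].
\]

\begin{prop}\label{prop:lower}
If $Z^{rX(0),\Pi}(T)\ge X(T)$ a.s.\ under $\cM$, then $r\ge\fu_\cM(T,x)$. Hence $\Phi\le\fu$.
\end{prop}

\begin{proof}
Since $\mathrm{d}(LZ)=LZ(\sigma'\Pi-\vartheta)'\dd W$, the positive process $LZ$ is a supermartingale. Thus $rX(0)\ge\E^\PP[L(T)Z(T)]\ge\E^\PP[L(T)X(T)]$.
\end{proof}

\section{The probability of containment}\label{sec:cont}

\subsection{Auxiliary systems}

An \textit{auxiliary system} in $\fN(x)$ is a probability $\QQ$ with a functional $\alpha(t)\in\cA(\fX(t))$, under which $\fX(0)=x$ and (\ref{aux}) holds on $[0,\cT)$ for a Brownian motion $\tW$ stopped at $\cT$. What happens after $\cT$ plays no role. Set
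\[
Q(T,x):=\sup_{\fN(x)}\QQ(\cT>T).
\]
The bound $\mu'\alpha\mu\le C$ assumed in [FK] keeps $\log X$ finite. Under it, $\cT$ is the first time that some $X_i$ vanishes, as it is there.

It is convenient to list the possible positions, drifts and covariances in (\ref{aux}):
\[
\cG:=\Big\{g=(y,b,c):\ y\in\cO,\ \ c\in\diag(y)\cA(y)\diag(y),\ \ b_i=\frac{\sum_jc_{ij}}{y_1+\dots+y_n}\Big\}.
\]
With $\cL_gf:=b'Df+\frac12\Tr(cD^2f)$, the number $\hL f(y)$ is the maximum of $\cL_gf(y)$ over the fibre of $\cG$ above $y$. This fibre is compact and convex.

The part $\cG_m$ of $\cG$ above $K_m$ is compact. Indeed, Assumption~U with $S=I$ shows that it is bounded. It is closed by Assumption~U again, because a compact convex set is determined by its support function. Consequently the matrices $c$ are uniformly positive definite on $\cG_m$, and $\hL f$ is bounded and upper semicontinuous for $f\in C_c^\infty(\cO)$.

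A probability $\QQ$ defines an auxiliary system as soon as $\fX$ is a semimartingale on $[0,\cT)$ whose drift and covariance rates satisfy
\begin{equation}\label{rates}
(\fX(t),b(t),c(t))\in\cG\qquad\text{for a.e. }t<\cT,\quad\QQ\text{-a.s.}
\end{equation}
One reads $\alpha$ off $c$ and solves (\ref{aux}) for $\tW$. On the null set where (\ref{rates}) fails, one resets $\alpha(t)$ to the element of $\cA(\fX(t))$ of least norm.

\subsection{Back to admissible systems}

Given an auxiliary system and a functional $\vartheta$, define $\Lambda$ by the exponential in (\ref{Lambda}) before $\cT$, and by $0$ from $\cT$ on. The next assumption is the property that [FK] infers from its Assumption~C, and through which it constructs admissible systems.

\begin{assN}
For every auxiliary system there is a functional $\vartheta$, satisfying (\ref{constraint}) and $\int_0^t\|\vartheta\|^2\dd s<\infty$ for $t<\cT$, for which $\Lambda$ is a $\QQ$-martingale.
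\end{assN}

\begin{prop}\label{prop:girs}
Under Assumption~N we have $Q\le\Phi$.
\end{prop}

\begin{proof}
Let $\PP$ be the probability on the canonical space $\Omega$ with density $\Lambda(t)$ relative to $\QQ$ on each $\mathcal F(t)$. Then $\PP(\cT=\infty)=1$. By Girsanov's theorem $W:=\tW-\int_0^\cdot\tth\dd t$ is a $\PP$-Brownian motion, and (\ref{aux}) becomes (\ref{sde}). We obtain an admissible system with $\fu_\cM(T,x)=\QQ(\Lambda(T)>0)=\QQ(\cT>T)$.
\end{proof}

\section{Smooth solutions of the PDI}\label{sec:pdi}

Let $\cU_m$ be the set of smooth functions $U:[0,\infty)\times\R^n\to[0,\infty)$ with $U(0,\cdot)=1$ and
\begin{equation}\label{pdi}
\frac{\partial U}{\partial\tau}\ge\hL U\qquad\text{on }[0,m]\times K_m.
\end{equation}
These sets are convex and decrease with $m$. Let $U\in\cU_m$ and $(\tau,z)\in[0,m]\times K_m$. By It\^o's formula, $U(\tau-t,\fX(t))$ stopped at $\tau\wedge\cT_m$ is a supermartingale under every system in $\fN(z)$. Therefore
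\begin{equation}\label{verif}
U(\tau,z)\ge\QQ(\cT_m>\tau).
\end{equation}
We now construct elements of $\cU_m$ that exceed $Q$ by very little.

\subsection{A backward recursion}

Fix $m$, let $\eps\in(0,1)$, and put $h:=\eps^8$. Let $\xi$ be uniformly distributed on $\{-1,1\}^n$, and attach to each $g=(y,b,c)\in\cG$ the random step
\[
\eta_g:=hb+\sqrt{hc}\,\xi.
\]
For $g\in\cG_l$ and smooth $\psi$ on $\R\times\R^n$, Taylor's formula gives
\begin{equation}\label{taylor}
\Big|\E\psi(\tau-h,z+\eta_g)-\psi(\tau,z)-h\Big(\cL_g\psi-\frac{\partial\psi}{\partial\tau}\Big)(\tau,z)\Big|\le C_l\,h^{3/2}\|\psi\|_{C^3}.
\end{equation}
Define $w_j:\R^n\to[0,1]$ by $w_j\equiv1$ for $j\le0$ and, for $j\ge1$, by
\begin{equation}\label{rec}
w_j(z):=\sup\big\{\E\,w_{j-1}(z+\eta_g):\ g=(y,b,c)\in\cG_m,\ |y-z|<\eps\big\},\qquad\sup\varnothing:=0.
\end{equation}
By induction each $w_j$ is lower semicontinuous, hence Borel. Put $w^\eps(\tau,z):=w_{\lceil\tau/h\rceil}(z)$ for $\tau\in\R$.

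\begin{lemma}\label{lem:smooth}
There is $U^\eps\in\cU_m$ such that $U^\eps(\tau,z)-C\eps\tau$ is an average of $w^\eps$ over the ball of radius $\eps$ around $(\tau,z)$. The constant $C$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Take a smooth probability density supported in $\{(s,u):s>0,\ s^2+|u|^2<1\}$, rescale it by $\eps$, and let $v$ be its convolution with $w^\eps$. Then $v\ge0$, $v(0,\cdot)=1$ and $\|v\|_{C^3}\le C\eps^{-3}$.

Let $g=(y,b,c)\in\cG_m$. Whenever $|z-y|<\eps$ we have $w^\eps(\tau,z)\ge\E w^\eps(\tau-h,z+\eta_g)$: for $\tau>0$ by (\ref{rec}), and for $\tau\le0$ because the left side is $1$. Averaging gives $v(\tau,y)\ge\E v(\tau-h,y+\eta_g)$. By (\ref{taylor}),
\[
\Big(\cL_gv-\frac{\partial v}{\partial\tau}\Big)(\tau,y)\le Ch^{1/2}\eps^{-3}=C\eps.
\]
Thus $U^\eps:=v+C\eps\tau$ belongs to $\cU_m$.
\end{proof}

\subsection{The limit of the walks}

\begin{lemma}\label{lem:limit}
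Let $\eps\to0$ along a sequence, and let $(\tau_\eps,z_\eps)\to(\tau,z)\in(0,\infty)\times\cO$. Then $\fN(z)$ contains a system with $\QQ(\cT>\tau)\ge\limsup w^\eps(\tau_\eps,z_\eps)$. In particular, $\fN(z)\ne\varnothing$.
\end{lemma}

\begin{proof}
We may assume that $w^\eps(\tau_\eps,z_\eps)$ converges.

\textit{Step 1: the walk.} Let $N:=\lceil\tau_\eps/h\rceil$, and let $B$ be the open $\eps$-neighborhood of $K_m$. Put $\fY_0:=z_\eps$ and $\fY_{j+1}:=\fY_j+\eta_{g_j}$, with an independent copy of $\xi$ at each step. The triple $g_j$ is chosen as follows.
\begin{itemize}
\item If $j<N$ and $\fY_j\in B$, it attains the supremum defining $w_{N-j}(\fY_j)$ to within $h^2$.
\item Otherwise it is any $(\fY_j,b,c)\in\cG$ with $|b|+|c|\le1/\eps$. If there is none, the walk stays where it is.
\end{itemize}
Each $\fY_j$ takes finitely many values, so these choices raise no question of measurability. For $j<N$ the function $w_{N-j}$ vanishes off $B$. Hence the expectation of $w_{N-j}(\fY_j)\mathbf 1\{\fY_0,\dots,\fY_{j-1}\in B\}$ drops by at most $h^2$ per step, and
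\begin{equation}\label{walk}
w^\eps(\tau_\eps,z_\eps)\le\operatorname{Prob}(\fY_j\in B\text{ for all }j<N)+Nh^2.
\end{equation}
Interpolate linearly, with $\fY(jh):=\fY_j$, and identify $\R^n\setminus\cO$ with $\Delta$. This makes $\fY(\cdot)$ a random element of $\Omega$.

\textit{Step 2: a weak limit.} Let $f\in C_c^\infty(\cO)$, and choose $l\ge m$ so that $f$ is supported in the interior of $K_l$. The steps tend to zero uniformly. So for small $\eps$, the function $f$ vanishes along every step that starts outside $K_l$, while every step that starts in $K_l$ uses some $g_j=(y_j,b_j,c_j)\in\cG_l$ with $|y_j-\fY_j|<\eps$. For the latter, (\ref{taylor}) gives
\begin{equation}\label{drift}
\E\big[f(\fY_{j+1})-f(\fY_j)\,\big|\,\fY_0,\dots,\fY_j\big]=h\,\cL_{g_j}f(y_j)+O(h\eps).
\end{equation}
Thus $f(\fY_j)$ has increments $O(\sqrt h)$ with conditional means $O(h)$. Burkholder's inequality yields $\E|f(\fY(t))-f(\fY(s))|^4\le C|t-s|^2$ for grid times with $|t-s|\le1$. The bound extends to all times, since $f(\fY(\cdot))$ has Lipschitz constant $O(h^{-1/2})$. By Kolmogorov's criterion the processes $f(\fY(\cdot))$ are tight. Countably many such $f$ separate the points of the compact space $\cO\cup\{\Delta\}$, so the laws of $\fY(\cdot)$ are tight in $\Omega$. Pass to a subsequence along which they converge to a law $\QQ$.

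Let $\varphi\ge\hL f$ be continuous on $\cO\cup\{\Delta\}$. The left side of (\ref{drift}) is at most $h\varphi(\fY_j)+o(h)$, uniformly over all steps. Summing and passing to the limit, we get
\[
\E^\QQ\Big[\Psi\cdot\Big(f(\fX(t))-f(\fX(s))-\int_s^t\varphi(\fX(u))\dd u\Big)\Big]\le0
\]
for $s<t$ and every bounded continuous function $\Psi\ge0$ of the path up to time $s$. As $\hL f$ is bounded and upper semicontinuous, we may let $\varphi$ decrease to it. Hence
\begin{equation}\label{super}
f(\fX(t))-\int_0^t\hL f(\fX(u))\dd u\quad\text{is a $\QQ$-supermartingale.}
\end{equation}

\textit{Step 3: identification.} For each $l$, apply (\ref{super}) to functions that agree near $K_l$ with polynomials of degree at most two with rational coefficients. The choices $\pm y_i$ show that $\fX(\cdot\wedge\cT_l)$ is a semimartingale with Lipschitz finite-variation part. The choice $|y|^2$ then shows that its quadratic variation is Lipschitz too. Call the two densities $b$ and $c$. By It\^o's formula, almost surely and for a.e.\ $t<\cT$,
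\[
b(t)'Df(\fX(t))+\tfrac12\Tr\big(c(t)D^2f(\fX(t))\big)\le\hL f(\fX(t))
\]
for all these polynomials at once. At any given point their gradient--Hessian pairs are dense among all pairs (vector, symmetric matrix). So no hyperplane strictly separates $(b(t),c(t))$ from the compact convex fibre of $\cG$ above $\fX(t)$. This is (\ref{rates}), and $\QQ$ defines a system in $\fN(z)$.

Finally, let $t<\tau$. For small $\eps$, the event in (\ref{walk}) forces $\fY(\cdot)$ to stay in the convex set $K_{m+1}$ during $[0,t]$. This is a closed condition on paths, and $Nh^2\to0$. Therefore $\lim w^\eps(\tau_\eps,z_\eps)\le\QQ(\fX(s)\in K_{m+1}\text{ for all }s\le t)$. As $t\uparrow\tau$, the right side decreases to a number not exceeding $\QQ(\cT>\tau)$.
\end{proof}

\subsection{Uniform approximation}

Take $f\in C_c^\infty(\cO)$ with $0\le f\le1$ and $f=1$ on $K_m$. For $z\in K_m$ and any system in $\fN(z)$, It\^o's formula gives
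\begin{equation}\label{small}
1\ge Q(\tau,z)\ge\E^\QQ f(\fX(\tau\wedge\cT))\ge1-C_m\tau.
\end{equation}
So $Q$ is always continuous at $\tau=0$.

\begin{prop}\label{prop:approx}
Suppose that $Q$ is continuous on $(0,\infty)\times\cO$. Then for each $m$ there is $U_m\in\cU_m$ with $|U_m-Q|\le4^{-m}$ on $[0,m]\times K_m$.
\end{prop}

\begin{proof}
For small $\eps$, the function of Lemma~\ref{lem:smooth} satisfies $U^\eps\le Q+1/m$ on $[0,m]\times K_m$. Otherwise, by compactness and the continuity of $Q$, there would be points $(\tau_\eps,z_\eps)\to(\tau,z)\in[0,m]\times K_m$ with $\limsup w^\eps(\tau_\eps,z_\eps)\ge Q(\tau,z)+1/m$. For $\tau>0$ this contradicts Lemma~\ref{lem:limit}, and for $\tau=0$ it contradicts $w^\eps\le1$.

We thus have functions $U^{(k)}\in\cU_k$ with $0\le U^{(k)}\le Q+1/k$ on $[0,k]\times K_k$. By (\ref{verif}), $\liminf_kU^{(k)}(\tau,z)\ge\QQ(\cT>\tau)$ for every system in $\fN(z)$. Hence $U^{(k)}\to Q$ pointwise.

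Now fix $m$. On $[0,m]\times K_m$ the sequence $(U^{(k)})_{k\ge m}$ is bounded and has a continuous limit. By the Riesz representation theorem and dominated convergence, it converges weakly in the Banach space $C([0,m]\times K_m)$. Mazur's lemma states that a weak limit is a norm limit of convex combinations, and these combinations lie in $\cU_m$.
\end{proof}

\section{An optimal investment rule}\label{sec:rule}

Suppose that $Q$ is continuous, and take the functions $U_m$ of Proposition~\ref{prop:approx}. Define the Borel function $H:=\lim_mDU_m$ where this limit exists, and $H:=0$ elsewhere. For a horizon $T$, consider the Markovian rule
\begin{equation}\label{rule}
\Pi^*_i(t):=\mu_i(t)+X_i(t)\,\frac{H_i}{Q}\big(T-t,\fX(t)\big),\qquad0\le t\le T.
\end{equation}
We read $H/Q$ as $0$ where $Q=0$, and put $\Pi^*:=\mu$ after time $T$.

\begin{prop}\label{prop:rule}
Under every $\cM\in\fM(x)$ the functional $\Pi^*$ satisfies (\ref{integr}), we have $Q(T,x)>0$, and
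\[
Z^{Q(T,x)X(0),\Pi^*}(T)\ge X(T)\qquad\text{a.s.}
\]
\end{prop}

\begin{proof}
Put $V(t):=Q(T-t,\fX(t))$, $V_m(t):=U_m(T-t,\fX(t))$ and $M:=\int_0^\cdot\diag(\fX)\sigma\dd\tW$. Below, $DU_m$ and $H$ are evaluated at $(T-t,\fX(t))$. Fix $l\ge T$ with $x\in K_l$, and let
\[
\varrho:=T\wedge\cT_l\wedge\inf\Big\{t:\int_0^t\|\tth\|^2\dd s\ge l\Big\}.
\]
By the theorems of Novikov and Girsanov, $\mathrm{d}\widetilde\PP:=\mathrm{d}\PP/\Lambda(\varrho)$ defines a probability equivalent to $\PP$, under which $\tW$ is a Brownian motion up to $\varrho$. For $m\ge l$, It\^o's formula with (\ref{aux}) and (\ref{pdi}) gives
\begin{equation}\label{decm}
V_m=V_m(0)+\int_0^\cdot(DU_m)'\dd M-A_m\qquad\text{on }[0,\varrho].
\end{equation}
Here $A_m$ is continuous and nondecreasing, $A_m(0)=0$, and $\widetilde\E A_m(\varrho)\le V_m(0)\le2$.

The difference $R:=V_{m+1}-V_m$ is bounded by $2\cdot4^{-m}$ on $[0,\varrho]$. Applying It\^o's formula to $R^2$, we find
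\begin{equation}\label{energy}
\widetilde\E\langle R\rangle(\varrho)\le\widetilde\E R(\varrho)^2+2\,\widetilde\E\int_0^\varrho|R|\dd(A_m+A_{m+1})\le20\cdot4^{-m}.
\end{equation}
The covariance rate of $M$ is bounded and uniformly positive definite on $[0,\varrho]$. So (\ref{energy}) shows that the differences $DU_{m+1}-DU_m$ have summable norms in $L^2(\mathbf 1_{[0,\varrho]}\dd t\otimes\mathrm{d}\widetilde\PP)$. Hence $DU_m$ converges both almost everywhere and in this space, and its limit is $H$ by definition. Since $V_m\to V$ uniformly, we may pass to the limit in (\ref{decm}):
\begin{equation}\label{dec}
V=V(0)+\int_0^\cdot H'\dd M-A\qquad\text{on }[0,\varrho],
\end{equation}
with $A$ continuous and nondecreasing.

In particular $V(\cdot\wedge\varrho)$ is a nonnegative $\widetilde\PP$-supermartingale, so it stays at zero if it ever gets there. As $V(T)=1$, the process $V$ is positive throughout $[0,T]$ on the event $\{\varrho=T\}$. When $l\to\infty$, these events increase to one of $\PP$-probability one. Thus, $\PP$-a.s., (\ref{dec}) holds on $[0,T]$, $\min_{[0,T]}V>0$ and $\int_0^T|H|^2\dd t<\infty$. This gives (\ref{integr}).

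For the rule (\ref{rule}), equation (\ref{rel}) reads $\mathrm{d}(Z/X)=(Z/X)\,H'\dd M/V$, and $Z(0)/X(0)=V(0)$. Comparison with (\ref{dec}) yields
\[
\frac{Z(t)}{X(t)}=V(t)\exp\Big\{\int_0^t\frac{\mathrm{d}A}{V}\Big\}\ge V(t),\qquad0\le t\le T.
\]
At $t=T$ the right side equals $1$.
\end{proof}

\begin{thm}\label{thm:main}
Let Assumptions~U and~N hold, and let $Q$ be continuous on $(0,\infty)\times\cO$. Then
\[
\fu(T,x)=\Phi(T,x)=Q(T,x)\qquad\text{for all }(T,x)\in(0,\infty)\times\cO,
\]
and the infimum in (\ref{u}) is attained by the Markovian rule (\ref{rule}).
\end{thm}

\begin{proof}
Propositions~\ref{prop:girs}, \ref{prop:lower} and~\ref{prop:rule} give $Q\le\Phi\le\fu\le Q$, and the last of them gives attainment.
\end{proof}

\begin{remark}\label{rem:path}
The function $\fu$ does not change if (\ref{integr}) is required along every path in $\cO$. To see this, put $\overline U_m:=U_m+2\cdot4^{-m}$, so that $\overline U_m\ge Q+4^{-m}\ge\overline U_{m+1}$ on $[0,m]\times K_m$. Fix a large $k$. In (\ref{rule}), replace $H/Q$ by $D\log\overline U_k$ before $\cT_k$, and by $D\log\overline U_m$ on $[\cT_{m-1},\cT_m)$ for $m>k$. The resulting rule is bounded along each path in $\cO$. By the last step of the proof above, the ratio of $Z/X$ to the current $\overline U_m(T-t,\fX(t))$ is nondecreasing between switches, and at a switch it can only jump up. So the fraction $\overline U_k(T,x)\le Q(T,x)+3\cdot4^{-k}$ suffices.

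As for $\Pi^*$, the paths with $\int_0^T|\Pi^*|^2\dd t=\infty$ form one set, null under all admissible systems. Resetting $\Pi^*$ to $\mu$ there gives an optimal rule that satisfies (\ref{integr}) on every path. It is progressively measurable once that null set is adjoined to the filtration. We do not claim pathwise integrability of an optimal rule in the unaugmented filtration.
\end{remark}

The other two characterizations of $\fu$ in [FK] follow at once. Let $r(\Pi,\cM)$ be the infimum of those $r>0$ for which $Z^{rX(0),\Pi}(T)\ge X(T)$ a.s.\ under $\cM$. By a \textit{classical supersolution} we mean a continuous $U\ge0$ on $[0,\infty)\times\cO$ with $U(0,\cdot)=1$, which is $C^{1,2}$ and satisfies $\partial U/\partial\tau\ge\hL U$ for $\tau>0$.

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\fu(T,x)=\inf_\Pi\sup_{\cM\in\fM(x)}r(\Pi,\cM)=\sup_{\cM\in\fM(x)}\inf_\Pi r(\Pi,\cM).
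\]
Moreover, every classical supersolution dominates $\fu$. If $\fu_{\cM_o}$ is a classical supersolution for some family of admissible systems $\cM_o$, as in the verification argument of [FK], then it equals $\fu$ and is the smallest one.
\end{cor}

\begin{proof}
Propositions~\ref{prop:lower} and~\ref{prop:rule} give $\Phi\le\sup\inf\le\inf\sup\le Q$. A classical supersolution satisfies (\ref{verif}) for all large $m$, so it dominates $Q$. Finally, $\fu_{\cM_o}\le\Phi=Q$.
\end{proof}

\section{Existence of admissible systems}\label{sec:exist}

If $\fM(x)$ is empty, then $\fu(\cdot,x)=0$, whereas $Q(T,x)>0$ for small $T$ by (\ref{small}). We show that this can happen under the printed hypotheses of [FK], and that nothing else can go wrong.

\subsection{An example}

Let $n=2$, and let $\cK(y)$ consist of the single pair
\[
\theta=(-\sqrt{a_{11}},0)',\qquad a=\diag(a_{11},1),\qquad a_{11}:=1+\sqrt{y_2/y_1},
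\]
with $a_{11}:=1$ on the boundary $\{y_1=0\}$. In (\ref{sde}) the drift is $(-y_1-\sqrt{y_1y_2},\,0)'$ and the covariance is $\diag(y_1^2+y_1^{3/2}y_2^{1/2},\,y_2^2)$. Both are continuous up to the boundary, and they are homogeneous of degrees one and two. Also $\Tr a=1+\|\theta\|^2$. So the measurability, growth, semicontinuity, shear and selection conditions of [FK, Theorem~1] all hold.

In an auxiliary system, $\mu_1$ is a driftless diffusion on $(0,1)$ with variance rate $\mu_1^2(1-\mu_1)^2\big(2+\sqrt{(1-\mu_1)/\mu_1}\,\big)$, and $\cT$ is its exit time. The survival probability of such a diffusion is jointly continuous in time and starting point (Karatzas and Ruf, 2016, Section~4.1). Hence $Q$ is continuous.

Under an admissible system, however, $\sqrt{X_1/X_2}$ would have drift $-\frac14\sqrt{X_1/X_2}-\frac58$. Then $\sqrt{X_1(t)/X_2(t)}+\frac58t$ would be a positive supermartingale, and $\frac58t\le\sqrt{x_1/x_2}$ would hold for all $t$. So $\fM(x)=\varnothing$ for every $x$.

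\subsection{The weakest hypothesis}

Call $\cK$ a \textit{Borel family} if its graph is a Borel set that is bounded above each $K_m$. The boundedness follows from Assumption~U and the condition $\|\theta\|^2\le C(1+\Tr a)$ imposed in [FK].

\begin{thm}
Let $\cK$ be a Borel family satisfying Assumption~U, and let $Q$ be continuous on $(0,\infty)\times\cO$. Then the conclusions of Theorem~\ref{thm:main} hold if and only if $\fM(y)\ne\varnothing$ for every $y\in\cO$.
\end{thm}

\begin{proof}
Necessity was noted above. For sufficiency we need only reprove $Q\le\Phi$, the one place where Assumption~N was used. We use two selection theorems (Kechris, 1995, Theorems~18.1 and~18.18). A Borel subset of a product of Polish spaces has a universally measurable selection over its projection, and it has a Borel selection if its sections are compact.

We first choose the systems in $\fM(y)$ measurably. The predictable $\sigma$-field is countably generated. So there are functionals $\phi_1,\phi_2,\dots$ such that, under any $\PP$, every pair $(\vartheta,\alpha)$ is the $\mathrm{d}t\otimes\mathrm{d}\PP$-a.e.\ limit of a sequence drawn from them. For $e\in\mathbb N^{\mathbb N}$, let $\phi^e(t):=\lim_j\phi_{e(j)}(t)$ where this limit exists and lies in $\cK(\fX(t))$. Elsewhere let $\phi^e(t)$ be a fixed Borel selection from $\cK(\fX(t))$. The triples $(y,\PP,e)$ with $(\PP,\phi^e)\in\fM(y)$ form a Borel set: they are specified by $\PP(\fX(0)=y,\ \cT=\infty)=1$ and by countably many identities of the martingale problem for (\ref{sde}), with test functions in $C_c^\infty(\cO)$. This set projects onto $\cO$, so it has a universally measurable selection $y\mapsto(\PP_y,e_y)$.

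Now take a system $(\QQ,\alpha)\in\fN(x)$ and $m$ with $x\in K_m$. Complete $\alpha$ to a pair satisfying (\ref{constraint}) by a Borel selection. Then $\tth$ is bounded up to $\varrho:=T\wedge\cT_m$, so (\ref{sde}) holds up to $\varrho$ under the probability $\Lambda(\varrho)\dd\QQ$. Make $y\mapsto(\PP_y,e_y)$ Borel by changing it on a null set for the law of $\fX(\varrho)$. From time $\varrho$ on, continue with the system $(\PP_y,\phi^{e_y})$ at $y=\fX(\varrho)$. A concatenation of solutions of martingale problems solves the concatenated problem (Stroock and Varadhan, 1979, Theorems~1.2.10 and~6.1.2). We obtain $\cM\in\fM(x)$ with
\[
\fu_\cM(T,x)\ge\E^\PP\big[\mathbf 1_{\{\cT_m>T\}}/\Lambda(T)\big]=\QQ(\cT_m>T).
\]
Letting $m\to\infty$ gives $\Phi(T,x)\ge\QQ(\cT>T)$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barles, G. and Jakobsen, E. R. (2002). On the convergence rate of approximation schemes for Hamilton--Jacobi--Bellman equations. \textit{M2AN Math. Model. Numer. Anal.} \textbf{36} 33--54.

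Barlow, M. T. and Protter, P. (1990). On convergence of semimartingales. In \textit{S\'eminaire de Probabilit\'es XXIV. Lecture Notes in Math.} \textbf{1426} 188--193. Springer, Berlin.

Biagini, S., Bouchard, B., Kardaras, C. and Nutz, M. (2017). Robust fundamental theorem for continuous processes. \textit{Math. Finance} \textbf{27} 963--987.

Bouchard, B. and Nutz, M. (2016). Stochastic target games and dynamic programming via regularized viscosity solutions. \textit{Math. Oper. Res.} \textbf{41} 109--124.

Criens, D. (2024). Robust market convergence: From discrete to continuous time. arXiv:2402.16108.

Fernholz, D. and Karatzas, I. (2010). On optimal arbitrage. \textit{Ann. Appl. Probab.} \textbf{20} 1179--1204.

Fernholz, D. and Karatzas, I. (2011). Optimal arbitrage under model uncertainty. \textit{Ann. Appl. Probab.} \textbf{21} 2191--2225.

Fleming, W. H. and Vermes, D. (1989). Convex duality approach to the optimal control of diffusions. \textit{SIAM J. Control Optim.} \textbf{27} 1136--1155.

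Karatzas, I. and Ruf, J. (2016). Distribution of the time to explosion for one-dimensional diffusions. \textit{Probab. Theory Related Fields} \textbf{164} 1027--1069.

Kechris, A. S. (1995). \textit{Classical Descriptive Set Theory}. Springer, New York.

Krylov, N. V. (2000). On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients. \textit{Probab. Theory Related Fields} \textbf{117} 1--16.

Krylov, N. V. (2002). A supermartingale characterization of sets of stochastic integrals and applications. \textit{Probab. Theory Related Fields} \textbf{123} 521--552.

Kushner, H. J. and Dupuis, P. (2001). \textit{Numerical Methods for Stochastic Control Problems in Continuous Time}, 2nd ed. Springer, New York.

Neufeld, A. and Nutz, M. (2013). Superreplication under volatility uncertainty for measurable claims. \textit{Electron. J. Probab.} \textbf{18}, no.~48.

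Soner, H. M., Touzi, N. and Zhang, J. (2011). Martingale representation theorem for the $G$-expectation. \textit{Stochastic Process. Appl.} \textbf{121} 265--287.

Stroock, D. W. and Varadhan, S. R. S. (1979). \textit{Multidimensional Diffusion Processes}. Springer, Berlin.

Wang, Y. (2015). Viscosity characterization of the arbitrage function under model uncertainty. arXiv:1502.00041.

\endgroup
\end{document}
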